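\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sieg}{\mathfrak S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\At}{\tilde{\mathcal A}_{1,p}}
\newcommand{\As}{\mathcal A^\ast_{1,p}}
\newcommand{\gap}{\Gamma_{1,p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bs}{\mathbf s}
\newtheorem*{thmn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{Chern Numbers of Moduli Spaces of Abelian Surfaces\\ via Power Sums}
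\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $p\ge5$ be a prime. The moduli space of $(1,p)$-polarized abelian
surfaces with canonical level structure has a toroidal compactification
$\As$, due to Hulek, Kahn and Weintraub \cite{HKW}. Let $\At$ be the
desingularization recalled in Definition~\ref{res} below. This note gives
a short proof of the following result of Zintl \cite{Z1,Z2}.

\begin{thmn}
The Chern numbers of $\At$ are
\begin{align*}
c_1^3&=-\tfrac{p^2-1}{960}\,(9p^3-360p^2+1519p+3000),\\
c_1.c_2&=-\tfrac{p^2-1}{240}\,(p-13)(p^2-17p+90),\\
c_3&=-\tfrac{p^2-1}{1440}\,(p^3+431p-8760).
\end{align*}
\end{thmn}

Zintl's proof, the only one we know of, treats the three numbers
separately. For $c_1^3$ it determines the intersection theory of every
surface occurring in the canonical divisor. For $c_3$ it stratifies the
space. For $c_1.c_2$ it counts cusp forms in two ways, using a vanishing
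theorem, Yamazaki's results \cite{Y} for level $p^2$ and seven
contributions to the Atiyah--Singer fixed point formula, and then resolves
the central boundary component by further blow-ups.

We obtain all three numbers from one calculation which needs none of this.
The point is to work with the power sums $s_k$ of the Chern roots, since
these are additive. For the logarithmic tangent bundle of the moduli
orbifold they are given by proportionality. Four steps lead from this bundle
to the tangent bundle of $\At$: one for the boundary, one for the
reflections, one for the singular curves and one for the singular points.
Each step adds an explicit term to $s_k$. The intersection numbers required
are those of an elliptic modular surface and of a product of two modular
curves. The case $k=1$ also gives Zintl's formula for the canonical divisor
(Theorem~\ref{can}).

The tools are not new. Logarithmic Chern classes and proportionality are due
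to Mumford \cite{M} in this setting, and were combined with boundary
calculations by Tsushima \cite{T} and van der Geer \cite{vdG}. Formula
(\ref{N}) for the normal bundle of the boundary is familiar for principal
level structures, see \cite{Y,H}. The Humbert surfaces and the singular
curves were studied in \cite{HKW,HS}. For the removal of reflections from an
orbifold see \cite{GS}, and for Chern classes of weighted blow-ups in
general see \cite{MM,AO}.

Part I collects what we quote, namely the description of $\As$ and
proportionality. Part II contains the proof. No result of \cite{Z1,Z2} is
used.

\section*{Part I: The moduli space}
\setcounter{section}{1}\setcounter{thm}{0}

Put $\kappa:=p^2-1$, and let $\Sieg_g$ be the Siegel space of degree $g$.
Let $\Lambda$ be a lattice of rank $4$ with an alternating form of type
$(1,p)$. The group $\gap$ consists of the isometries of $\Lambda$ which act
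trivially on $\Lambda^\vee/\Lambda$. It is realized as a subgroup of index
$p(p^4-1)$ in $\Sp_4(\ZZ)$, see \cite[p.~413]{HW}, and it does not contain
$-1$. We write $\Gamma(n)\subset\SL_2(\ZZ)$ for the principal congruence
subgroup and $X(n)$ for its modular curve. The curve $X(p)$ has Euler number
$\frac{\kappa}2-\frac{p\kappa}{12}$, and its bundle of modular forms of
weight one has degree $\frac{p\kappa}{24}$.

By an orbifold we mean a smooth Deligne--Mumford stack over $\CC$.
Cohomology is taken with rational coefficients, so it is that of the coarse
space. Suborbifolds keep their stabilizers, and a point with stabilizer of
order $r$ has degree $1/r$. Pull-backs are omitted from the notation.

The toroidal construction presents $\As$ by smooth charts modulo discrete
groups: $\Sieg_2$ modulo $\gap$, and at each cusp a partial
compactification modulo the stabilizer of the cusp, from which the centre of
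the unipotent radical has been divided out. Let $\cX$ be the resulting
orbifold. Its boundary $D$ is a divisor with normal crossings, whose
components may cross themselves. Let $L$ be the class of modular forms of
weight one. The next two propositions summarize the construction in
\cite[Part~I]{HKW} and the results of \cite{HKWsing}.

\begin{prop}\label{bd}
{\rm (i)} There are $p+1$ cusps of corank $2$. At each of them the chart is
a neighbourhood of the orbits of dimension $\le1$ in the smooth toric
variety of the Legendre fan. The lattice has basis $x^2,y^2,(x+y)^2$, and
the fan consists of the $\GL_2(\ZZ)$-translates of the cone on this basis
and of their faces. The group acting is the stabilizer
$G\subset\GL_2(\ZZ)$ of a nonzero vector of $\FF_p^2$, and it acts through
the lattice.

{\rm (ii)} The boundary has one central component, for which we put $n=p$,
and $\kappa/2$ peripheral components, for which we put $n=1$. The
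normalization of each component is the universal elliptic curve over the
orbifold $[\pm\Gamma(n)\backslash\Sieg_1]$, completed by $n$-gons over the
cusps. Its coarse space is the Kummer modular surface $K(n)$. The $n$-gons
form the preimage of the double locus of $D$.
\end{prop}

\begin{prop}\label{sing}
{\rm (i)} The stabilizers in $\gap$ of the points of $\Sieg_2$ are cyclic.
There are two conjugacy classes of involutions, and their fixed loci define
the Humbert surfaces $H_1,H_2\subset\As$. One has
$H_1\cong X(1)\times X(p)$. The fibres of the two projections over the cusps
are the zero sections of the boundary components.

{\rm (ii)} The singular locus of $\As$ consists of the curves
$C_1=\{i\}\times X(p)$ and $C_2=\{e^{2\pi i/3}\}\times X(p)$ in $H_1$,
and of two points $Q^{(3)},Q^{(4)}$ on each peripheral component. The types
are $\frac12(0,1,1)$ along $C_1$, $\frac13(0,1,1)$ along $C_2$,
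$\frac12(1,1,1)$ at $Q^{(3)}$ and $\frac13(1,1,2)$ at $Q^{(4)}$.
\end{prop}

\begin{defi}\label{res}
To obtain $\At$, blow up $C_1$ and $C_2$, and at each point of type
$\frac1r(1,1,r-1)$ make the toric blow-up with weights $\frac1r(1,1,r-1)$.
For $r=2$ this is the ordinary blow-up. For $r=3$ it leaves one point of
type $\frac12(1,1,1)$, which is blown up in turn.
\end{defi}

This is the model of \cite{Z2}. Its exceptional divisors are
$E^{(1)},E^{(2)}$ over the curves, a plane $E^{(3)}$ over each $Q^{(3)}$,
and a ruled surface $E^{(4)}$ and a plane $E^{(5)}$ over each $Q^{(4)}$.

Call an element of a stabilizer in $\cX$ a {\em reflection} if its fixed
locus is a divisor, and call that divisor its {\em mirror}.

\begin{lemma}\label{mirror}
Every reflection has order $2$. The mirrors form a smooth divisor
$S=S_1\sqcup S_2$ in $\cX$, where $S_m$ lies over $H_m$.
\end{lemma}

\begin{proof}
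By Proposition~\ref{bd}(ii) no branch of $D$ is a mirror, so every mirror
meets the interior. There an element of a stabilizer has eigenvalues
$\alpha^2,\alpha\beta,\beta^2$ on the tangent space, so a reflection has
order $2$. All stabilizers of $\cX$ are cyclic. In corank $1$ they are
groups of automorphisms of elliptic curves. In corank $2$ they have order at
most $2$, as has every finite subgroup of $G$, because $G\cap\SL_2(\ZZ)$ is
torsion free for $p\ge5$. Hence at most one mirror passes through any point,
and Proposition~\ref{sing}(i) gives the components.
\end{proof}

For a vector bundle put $s_k:=k!\,\mathrm{ch}_k$. This is the $k$-th power
sum of the Chern roots.

\begin{prop}\label{prop}
The bundle $T_\cX(-\log D)$ has $(s_1,s_2,s_3)=(-3L,\,L^2,\,3L^3)$, and
$L^3=\frac{p^3+p}{2880}\,\kappa$.
\end{prop}

\begin{proof}
Choose a neat subgroup $\Gamma'\subset\gap$ of finite index and a smooth
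projective toroidal compactification $(X',D')$ for it, whose fans refine
those of $\cX$. The map $X'\to\cX$ is monomial in toric coordinates, so it
identifies the logarithmic tangent bundles. It is injective on rational
cohomology, and so we may compute on $X'$. There the Hodge bundle $\EE$
satisfies
\[
\Omega^1_{X'}(\log D')\cong\mathrm{Sym}^2\EE,\quad s_1(\EE)=L,\quad
s_2(\EE)=0,\quad L^3=\tfrac1{2880}[\Sp_4(\ZZ):\Gamma'],
\]
by the Kodaira--Spencer isomorphism and Hirzebruch--Mumford proportionality
\cite{M,FC,vdG}. The Chern roots $a,b$ of $\EE$ thus have $a+b=L$,
$a^2+b^2=0$ and $a^3+b^3=-\frac12L^3$. Now take the power sums of
$-2a,\,-a-b,\,-2b$.
\end{proof}

\section*{Part II: The Chern numbers}
\setcounter{section}{2}\setcounter{thm}{0}

To a compact three-dimensional orbifold we attach the numbers
\[ \bs=(u,v,w):=(s_1^3,\ s_1s_2,\ s_3) \]
of its tangent bundle. By Newton's identities
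\begin{equation}\label{newton}
c_1^3=u,\qquad c_1.c_2=\tfrac12(u-v),\qquad c_3=\tfrac16(u-3v+2w).
\end{equation}

Let $W$ be a divisor with normal crossings, $\nu$ its normalization map and
$N$ the normal bundle of the immersion $\nu$. There is an exact sequence
$0\to T(-\log W)\to T\to\nu_\ast N\to0$. Riemann--Roch for $\nu$ (see
\cite{EG} for orbifolds) gives
$\mathrm{ch}(\nu_\ast N)=\nu_\ast\bigl((e^N-1)/N\bigr)$, that is,
\begin{equation}\label{log}
s_k(T)=s_k\bigl(T(-\log W)\bigr)+\nu_\ast(N^{k-1}).
\end{equation}
If $W$ is smooth, the last term is $W^k$.

Suppose now that $W$ is smooth and is the mirror of a cyclic group of
reflections of order $r$. Dividing the local charts by this group gives a
new orbifold with the same coarse space. The map to it is locally
$(z_1,z_2,z_3)\mapsto(z_1^r,z_2,z_3)$. It identifies the logarithmic
tangent bundles, and the image of $W$ has class $rW$. So by (\ref{log}) the
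change in $s_k$ is
\begin{equation}\label{root}
\Delta s_k=(r^k-1)\,W^k.
\end{equation}

We now go from $\cX$ to $\At$ and keep track of $\bs$.

\bigskip\noindent\underline{Step 1:} The boundary.
From now on $\nu$ and $N$ refer to $D$. By (\ref{log}),
\begin{equation}\label{sX}
s_1(\cX)=-3L+D,\quad s_2(\cX)=L^2+\nu_\ast N,\quad
s_3(\cX)=3L^3+\nu_\ast (N^2).
\end{equation}
Let $\Sigma$ be one of the elliptic surfaces of Proposition~\ref{bd}(ii).
On $\Sigma$ the class $L$ comes from the base. Its degree $d$ on the zero
section is $\frac1{24}$ for $n=1$ and $\frac{p\kappa}{48}$ for $n=p$.
Summing over all components, we have
\[ \sum d=\tfrac{p+1}{48}\,\kappa,\qquad \sum nd=\tfrac{p^2+1}{48}\,\kappa. \]

\begin{lemma}\label{ell}
On $\Sigma$ one has $D|_\Sigma=N+\frac{12}nL$ and
\[ L^2=0,\qquad L.N=-2nd,\qquad N^2=4d. \]
\end{lemma}

\begin{proof}
The other branches of $D$ cut out the sum of the $n$-gons. This sum has
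class $\frac{12}nL$, because $\eta^{24}$ vanishes to order $n$ at each cusp.

Let $P$ be the sum of the $n^2$ disjoint $n$-torsion sections. Each has
normal class $-L$, so $P.L=n^2d$ and $P^2=-n^2d$. The lemma therefore
follows from the numerical equivalence
\begin{equation}\label{N}
N\equiv-\tfrac2n\,(P+L).
\end{equation}
The general fibre of $K(n)$ is $\PP^1$, and the fibres away from the cusps
are irreducible. So it suffices to test (\ref{N}) on the zero section and on
the sides of the $n$-gons.

The zero section is cut out transversally by $S_1$, in which it is a fibre
of a projection. Hence $N$ has degree $0$ on it, and so has $P+L$.
A side of an $n$-gon is a compact toric curve. The relation
\[ (x+y)^2+(x-y)^2=2x^2+2y^2 \]
shows that its normal bundle in the toric chart is $\cO(-2)\oplus\cO(-2)$.
Hence $N$ has degree $-2$ on it. So has the right-hand side of (\ref{N}),
since each side meets $n$ of the torsion sections.
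\end{proof}

It follows that $L^2.D=0$ and
\[
L.D^2=L.\nu_\ast N=-2\sum nd,\qquad D.\nu_\ast N=-20\sum d,\qquad
D^3=-44\sum d .
\]
Inserting this into (\ref{sX}) we find
\begin{equation}\label{step1}
\bs(\cX)=(-27,-3,3)\,L^3+(18,6,0)\sum nd+(-44,-20,4)\sum d .
\end{equation}

\bigskip\noindent\underline{Step 2:} The reflections.
Let $h$ be the class of $S$, and let $B$ be the reduced curve $S\cap D$.
Let $Z$ be the union of those components of $B$ which lie in the double
locus of $D$.

\begin{lemma}\label{hum}
The curve $Z$ lies in $S_2$. On the surface $S$ one has
\[
D|_S=B+Z,\qquad h|_S=-L+Z,\qquad (\nu_\ast N)|_S=\tfrac52Z^2,
\]
as well as $L.Z=B.Z=0$ and
\[
L^2=\tfrac{7p}{288}\,\kappa,\qquad L.B=\tfrac{p+1}{12}\,\kappa,\qquad
B^2=\tfrac54\,\kappa,\qquad Z^2=-\tfrac12\,\kappa .
\]
\end{lemma}

\begin{proof}
$(i)$ {\em The local picture.} At a smooth point of $D$ a reflection
preserves $D$ without fixing it pointwise, so its mirror is transversal to
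$D$. At a cusp of corank $2$, an involution in $G$ is conjugate in
$\GL_2(\ZZ)$ either to $(x,y)\mapsto(x,-y)$ or to
$\sigma:(x,y)\mapsto(y,x)$.

The first stabilizes only the cone $\langle x^2,y^2\rangle$ and its faces.
On the chart $\CC^2\times\CC^\ast$ of this cone it acts by
$t_3\mapsto t_3^{-1}$. Its mirror $t_3=\pm1$ is transversal to all strata.

The cones stabilized by $\sigma$ are faces of the two cones
$\langle x^2,y^2,(x\pm y)^2\rangle$. On each of the two charts $\CC^3$ it
exchanges $t_1$ and $t_2$. Its mirror $t_1=t_2$ is transversal to each
branch $t_i=0$ of $D$. It contains the toric curve $t_1=t_2=0$, which is a
$(-2)$-curve on it because the normal bundle in the chart is $\cO(-2)^2$.
The curves of this kind are the components of $Z$. They are disjoint, and
each meets the rest of $B$ transversally in two points. Each is cut out by
two branches of $D$, whence $D|_S=B+Z$. None lies in $S_1$, as
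$X(1)\times X(p)$ has no negative curve.

At a given cusp the components of $Z$ correspond to the $G$-conjugacy
classes of those conjugates of $\sigma$ which lie in $G$. These classes
correspond to the nonzero $\sigma$-invariant vectors of $\FF_p^2$ modulo the
centralizer $\{\pm1,\pm\sigma\}$, so there are $\frac{p-1}2$ of them. Thus
$Z$ has $\frac\kappa2$ components, each with stabilizer of order $2$, and
$Z^2=-\frac\kappa2$.

\smallskip
$(ii)$ {\em The product structure.} For $m=1,2$ we can realize $\Lambda$ as
\[
\{(a,b)\in\ZZ^2\oplus\ZZ^2: a\equiv b \bmod m\}\quad\mbox{with the form}\quad
\tfrac1m\bigl(\det(a,a')+p\det(b,b')\bigr).
\]
The involution $(-1,1)$ lies in $\gap$, and the sum of its eigenlattices has
index $m^2$. So $m=1,2$ give the two conjugacy classes, with $m=1$ belonging
to $H_1$. The centralizer is
\[
\Gamma^{(m)}=\{(g',g'')\in\SL_2(\ZZ)\times\Gamma(p):g'\equiv g''\bmod m\},
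\]
and $S_m\setminus B=[\Gamma^{(m)}\backslash(\Sieg_1\times\Sieg_1)]$.

Add the cusps to both factors and call the quotient $\bar S_m$. This is the
normalization of the image of $S_m$ in the Satake compactification. So there
is a birational morphism $S_m\to\bar S_m$. It contracts exactly the
components of $Z$, since $S$ contains no smooth fibre of a boundary surface.
Let $\lambda',\lambda''$ be the classes of forms of weight one on the two
factors, pulled back to $S_m$. They have square $0$, they are orthogonal to
each component of $Z$, and
\begin{equation}\label{lam}
L=\lambda'+\lambda'',\qquad
\lambda'.\lambda''=\frac{[\SL_2(\ZZ)^2:\Gamma^{(m)}]}{24^2}
=\begin{cases}p\kappa/576,&m=1,\\ 6p\kappa/576,&m=2.\end{cases}
\end{equation}

Write $B=A'+A''+Z$, where $A'$ and $A''$ are the strict transforms of the
curves on which the first, respectively second, coordinate is a cusp. A pair
of cusps lies on both of these curves. Hence by $(i)$ neither $A'$ nor $A''$
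crosses itself, and each component of $Z$ meets each of them once. The cusp
width of $\Gamma^{(m)}$ is $m$ along $A'$ and $mp$ along $A''$. The divisors
of $\eta^{24}$ in the two variables therefore give, on $S_m$,
\begin{equation}\label{A}
A'+\tfrac12Z=\tfrac{12}m\,\lambda',\qquad
A''+\tfrac12Z=\tfrac{12}{mp}\,\lambda'' .
\end{equation}
Here the coefficient $\frac12$ is forced by orthogonality to the components
of $Z$. Adding, we get $B=\frac{12}m(\lambda'+\frac1p\lambda'')$ on $S_m$.
So $L.Z=B.Z=0$, and summing over $m$ with (\ref{lam}) gives
\[
L^2=2(1+6)\tfrac{p\kappa}{576},\quad
L.B=12(1+\tfrac1p)(1+\tfrac62)\tfrac{p\kappa}{576},\quad
B^2=\tfrac{288}p(1+\tfrac64)\tfrac{p\kappa}{576}.
\]

$(iii)$ {\em The normal classes.} Away from $Z$ we have $K_S+B=2L$, since
$d\tau'\wedge d\tau''$ has weight $(2,2)$ and simple poles at the cusps.
Both sides have degree $0$ on each of the disjoint $(-2)$-curves in $Z$, so
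the equality holds on $S$. With $K_\cX=3L-D$, adjunction gives
\[ h|_S=(2L-B)-(3L-B-Z)=-L+Z. \]
Finally, every branch of $D$ is transversal to $S$. So $\nu^{-1}(S)$ is a
smooth curve immersed in $S$ with normal bundle $N$. It covers $A'$ and
$A''$ once and $Z$ twice. By (\ref{A}) we have $A'^2=A''^2=\frac14Z^2$, and
therefore $(\nu_\ast N)|_S=A'^2+A''^2+2Z^2=\frac52Z^2$.
\end{proof}

Let $\cY$ be obtained from $\cX$ by dividing out the reflections. By
(\ref{root}) this adds $h$, $3h^2$ and $7h^3$ to $s_1$, $s_2$ and $s_3$.
Thus
\[
\Delta\bs=h.\bigl(3s_1^2+3s_1h+h^2,\ \ s_2+3s_1h+3h^2,\ \ 7h^2\bigr).
\]
On $S$ we have $s_1=-3L+B+Z$ and $s_2=L^2+\frac52Z^2$. In terms of the
numbers of Lemma~\ref{hum} this gives
\begin{equation}\label{step2}
\Delta\bs=(37,13,7)\,L^2-(21,3,0)\,L.B+(3,0,0)\,B^2+(7,\tfrac{17}2,7)\,Z^2 .
\end{equation}

The orbifold $\cY$ has no reflections. Its local charts are therefore
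determined by its coarse space \cite{P}, and are those listed in
Proposition~\ref{sing}(ii).

\bigskip\noindent\underline{Step 3:} The singular curves.
For $r=2,3$ let $C\subset\cY$ be the curve over $C_{r-1}\cong X(p)$. Its
stabilizer $\mu_r$ acts by scalars on the normal bundle. Let $\delta$ be the
degree of this bundle and put $\gamma:=s_1(\cY).C$. The curve is a fibre in
$H_1$, and the normal class of $H_1$ in $\cY$ is $2h|_{S_1}=-2L$. Hence
\[
r\delta=-\tfrac{p}{12}\,\kappa,\qquad
r\gamma=\mathrm e(X(p))+r\delta=\tfrac{3-p}6\,\kappa .
\]

To resolve $C_{r-1}$ we blow up $C$ in $\cY$ and then divide by $\mu_r$,
which now acts by reflections in the exceptional divisor $\varepsilon$. The
cokernel of the differential of a blow-up is the universal quotient bundle
on the exceptional divisor \cite[Lemma 15.4]{F}. If $x_1,x_2$ are the Chern
roots of the normal bundle, this cokernel has Chern character
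$(e^{x_1}+e^{x_2}-e^\varepsilon)(1-e^{-\varepsilon})$. Subtracting it and
applying (\ref{root}), we get
\[
\Delta s_k=(r\varepsilon)^k+\sum_{i=1}^2\bigl((x_i-\varepsilon)^k-x_i^k\bigr).
\]
With $\xi=x_1+x_2$ this reads
\[
\Delta s_1=(r-2)\varepsilon,\quad
\Delta s_2=(r^2+2)\varepsilon^2-2\xi\varepsilon,\quad
\Delta s_3=(r^3-2)\varepsilon^3+3\xi\varepsilon^2 .
\]
As for any blown up curve, $\varepsilon^3=\xi\varepsilon^2=-\delta$ and
$s_1\varepsilon^2=-\gamma$, while the terms linear in $\varepsilon$
contribute nothing. Therefore
\begin{equation}\label{step3}
\Delta\bs=\begin{cases}
-(0,\ 6\gamma,\ 9\delta),&r=2,\\
-(3\gamma+\delta,\ 11\gamma+9\delta,\ 28\delta),&r=3.
\end{cases}
\end{equation}

\bigskip\noindent\underline{Step 4:} The singular points.
Consider the toric blow-up of a point of type $\frac1r(a_1,a_2,a_3)$, where
$(a_1,a_2,a_3)=(1,1,r-1)$. The change in $\bs$ depends only on the germ, as
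one sees by taking Chern forms of metrics which agree outside a small
neighbourhood. So we may compute on a complete toric orbifold containing the
point. There the logarithmic tangent bundle is trivial, and by (\ref{log})
the class $s_k$ is the sum of the $k$-th powers of the toric divisors.

Write the class of the exceptional divisor as $r\varepsilon$. The three
toric divisors $W_i$ through the point are replaced by $W_i-a_i\varepsilon$,
and $\varepsilon$ annihilates all pulled back classes of positive degree.
The three strict transforms have no common point, while $W_1W_2W_3=\frac1r$.
Hence
\[
\varepsilon^3=\frac1{r(r-1)},\qquad
\Delta s_k=\bigl(r^k+2(-1)^k+(1-r)^k\bigr)\,\varepsilon^k ,
\]
and so
\begin{equation}\label{step4}
\Delta\bs=\tfrac12(-1,-7,5)\ \mbox{ for } r=2,\qquad
\Delta\bs=\tfrac16(-1,-15,17)\ \mbox{ for } r=3 .
\end{equation}
By Definition~\ref{res} the first case occurs $\kappa$ times and the second
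$\kappa/2$ times.

\bigskip
We have now arrived at $\At$.

\begin{thm}
The Chern numbers of $\At$ are those stated in the introduction.
\end{thm}

\begin{proof}
The first term of (\ref{step1}) equals
$(-9,-1,1)\,\frac{p^3+p}{960}\,\kappa$. Table 1 lists all other
contributions.

\begin{center}
{\em Table 1:} Contributions to $\bs(\At)$, in units of $\kappa/288$
\[
\begin{array}{ll|r|r|r}
&&u&v&w\\ \hline
\mbox{boundary}&(\ref{step1})&108p^2-264p-156&36p^2-120p-84&24p+24\\
\mbox{reflections}&(\ref{step2})&-245p-432&19p-1296&49p-1008\\
C_1&(\ref{step3})&0&144p-432&108p\\
C_2&(\ref{step3})&56p-144&248p-528&224p\\
\mbox{points, }r=2&(\ref{step4})&-144&-1008&720\\
\mbox{points, }r=3&(\ref{step4})&-24&-360&408\\ \hline
\mbox{sum}&&108p^2-453p-900&36p^2+291p-3708&405p+144
\end{array}
\]
\end{center}
Altogether
\begin{align*}
u&=\tfrac\kappa{960}\,(-9p^3+360p^2-1519p-3000),\\
v&=\tfrac\kappa{960}\,(-p^3+120p^2+969p-12360),\\
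w&=\tfrac\kappa{960}\,(p^3+1351p+480).
\end{align*}
By (\ref{newton}) we get $c_1^3=u$ and
\[
c_1.c_2=-\tfrac\kappa{240}\,(p^3-30p^2+311p-1170),\qquad
c_3=-\tfrac\kappa{1440}\,(p^3+431p-8760).
\]
The first of these two cubics factors as $(p-13)(p^2-17p+90)$.
\end{proof}

\begin{rk}
For $p=5,7,11$ the formula gives $\chi(\cO)=\frac1{24}c_1.c_2=1$. This
agrees with the unirationality of these three spaces (see \cite{Z2} for
references), which played no part in the proof.
\end{rk}

We finish with Zintl's description of the canonical divisor. Strict
transforms in $\At$ keep their names.

\begin{thm}\label{can}
Put $R=H_1+H_2$ and $E=\frac12E^{(1)}+E^{(2)}+\frac12\sum E^{(3)}$, where
the sum runs over the peripheral components. Then
\[ K_{\At}=3L-D-\tfrac12R-\tfrac12E . \]
\end{thm}

\begin{proof}
For $k=1$ the formulae above come from isomorphisms of determinant bundles,
so they hold for $\QQ$-linear equivalence. They give
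$K_{\As}=3L-D-\frac12R$. In a chart of $\cY$ let $d_i$ be the coefficient of
the $i$-th coordinate hyperplane in $D+\frac12R$. The toric exceptional
divisor with weights $(b_i)$ then has coefficient $\sum(1-d_i)b_i-1$ in
$K_{\At}-(3L-D-\frac12R)$.

Transversally to $C_{r-1}$ we have $(d_i)=(\frac12,0)$ and
$(b_i)=(\frac1r,\frac1r)$. This gives $-\frac14$ for $E^{(1)}$ and
$-\frac12$ for $E^{(2)}$. By Proposition~\ref{bd}(ii), the points $Q^{(3)}$
and $Q^{(4)}$ are the nonzero points of elliptic curves fixed by an
automorphism of order $4$ and $3$ respectively. So $Q^{(3)}$ lies on a
mirror, $(d_i)=(1,\frac12,0)$, and the weights $\frac12(1,1,1)$ give
$-\frac14$. The point $Q^{(4)}$ lies on no mirror, and its stabilizer acts
on the tangent plane of $D$ by two different characters. Thus
$(d_i)=(1,0,0)$, and the weights $\frac13(1,1,2)$ of $E^{(4)}$ and
$\frac13(2,2,1)$ of $E^{(5)}$ both give $0$.
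\end{proof}

\begin{thebibliography}{HKW 2}

\bibitem[AO]{AO} Arena V., Obinna S., with Abramovich D., The integral Chow
ring of weighted blow-ups, arXiv:2307.01459

\bibitem[EG]{EG} Edidin D., Graham W., Riemann--Roch for equivariant Chow
groups, {\em Duke Math. J.} 102 (2000) 567--594

\bibitem[FC]{FC} Faltings G., Chai C.-L., {\em Degeneration of Abelian
Varieties}, Springer, Berlin (1990)

\bibitem[F]{F} Fulton W., {\em Intersection Theory}, 2nd ed., Springer,
Berlin (1998)

\bibitem[vdG]{vdG} van der Geer G., The Chow ring of the moduli space of
abelian threefolds, {\em J. Algebraic Geom.} 7 (1998) 753--770; corrigendum
18 (2009) 795--796

\bibitem[GS]{GS} Geraschenko A., Satriano M., A ``bottom up''
characterization of smooth Deligne--Mumford stacks, {\em Int. Math. Res.
Not.} (2017) 6469--6483

\bibitem[H]{H} Hulek K., Nef divisors on moduli spaces of abelian varieties,
in: {\em Complex Analysis and Algebraic Geometry}, de Gruyter, Berlin (2000)
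255--274

\bibitem[HKW 1]{HKWsing} Hulek K., Kahn C., Weintraub S.H., Singularities of
the moduli spaces of certain abelian surfaces, {\em Compositio Math.} 79
(1991) 231--253

\bibitem[HKW 2]{HKW} Hulek K., Kahn C., Weintraub S.H., {\em Moduli Spaces
of Abelian Surfaces: Compactification, Degenerations and Theta Functions},
de Gruyter, Berlin (1993)

\bibitem[HS]{HS} Hulek K., Sankaran G.K., The Kodaira dimension of certain
moduli spaces of abelian surfaces, {\em Compositio Math.} 90 (1994) 1--35

\bibitem[HW]{HW} Hulek K., Weintraub S.H., Bielliptic abelian surfaces,
{\em Math. Ann.} 283 (1989) 411--429

\bibitem[M]{M} Mumford D., Hirzebruch's proportionality theorem in the
non-compact case, {\em Invent. Math.} 42 (1977) 239--272

\bibitem[MM]{MM} Musta\c t\u a A.M., Musta\c t\u a A., The structure of a
local embedding and applications to Chern classes of weighted blow-ups,
arXiv:0812.3101

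\bibitem[P]{P} Prill D., Local classification of quotients of complex
manifolds by discontinuous groups, {\em Duke Math. J.} 34 (1967) 375--386

\bibitem[T]{T} Tsushima R., A formula for the dimension of spaces of Siegel
cusp forms of degree three, {\em Am. J. Math.} 102 (1980) 937--977

\bibitem[Y]{Y} Yamazaki T., On Siegel modular forms of degree two,
{\em Am. J. Math.} 98 (1976) 39--53

\bibitem[Z 1]{Z1} Zintl J., {\em Invarianten von kompaktifizierten
Modulr\"aumen polarisierter abelscher Fl\"achen}, Thesis, Hannover (1996)

\bibitem[Z 2]{Z2} Zintl J., Invariants of moduli spaces of abelian surfaces,
arXiv:math/9902070

\end{thebibliography}
\end{document}
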